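\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1: }\ignorespaces}
  {\hspace*{\fill}$\Box$\medskip}

\title{A Static Optimality Transformation by Rounding Up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A biased search structure is fast on popular queries, provided that it is
told which ones they are. In 2011, Iacono and Mulzer showed that under mild
conditions this advice can be dispensed with, at the price of a constant
factor and a linear additive term. As a consequence, they obtained
statically optimal point location in planar triangulations.

We give a short proof of their theorem. We round every access count up to
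a multiple of about $n^{2/3}$, and we keep a biased structure on roughly the
$n^{1/3}$ heaviest regions. A single estimate then holds for every query,
from the very first one, and the inequality $x^f/f!\le e^x$ sums these
estimates to the entropy bound.
\end{abstract}

\section{Introduction}

Our subject is the conversion of a search structure that must be given its
query frequencies into one that learns them. The ideas involved come from
search trees, from data compression, and from geometry. We trace them
briefly, and then explain what makes the present proof short.

\subsection{1-D background}

Suppose that item $s$ is the answer to $f(s)$ out of $m$ searches. A tree
built with knowledge of $f$ can find $s$ in time $O(1+\log(m/f(s)))$. The
splay trees of Sleator and Tarjan~\cite{ST85} match the resulting total on
long sequences without knowing $f$, a property called \emph{static
optimality}. One can also obtain it by counting accesses and rebuilding.
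Goodrich~\cite{Goodrich00} did so for dictionaries, and Avin~\cite{Avin20}
rebuilds a tree whenever the observed frequency of a key outgrows its
stored weight.

The same problem arises in adaptive prefix coding, where codeword length
takes the place of search time. Karpinski and Nekrich~\cite{KN09}
\emph{quantize} the symbol counts, so that their code needs only occasional
updates; see also the search trees of Golin et al.~\cite{GILMN18}. Gagie
and Nekrich~\cite{GN09} work with delayed counts instead. The error terms
in these coding results are superlinear in the size of the alphabet.

\subsection{2-D background}

Point location in a triangulation of size $n$ takes $O(\log n)$ time after
linear preprocessing~\cite{Kirkpatrick83}. If the query distribution is
known, the expected time drops to the order of its
entropy~\cite{AMMW07,Iacono04}. Iacono and Mulzer~\cite{IM11} reached the
entropy bound for unknown frequencies through a general transformation,
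stated below as Theorem~\ref{main}. Later, Cheng and Lau~\cite{CL18} gave
self-adjusting structures for convex and for connected subdivisions. Their
results are specific to the plane, and we are not aware of a simpler proof
of the general theorem than the one in~\cite{IM11}.

\subsection{Simplifying the transformation}

We retain the design of Iacono and Mulzer: a small biased structure holds
the popular regions, and a worst-case structure answers whatever it misses.
They rebuild the small structure at fixed intervals, using the observed
counts as weights. These weights fall behind the true counts, and much of
their analysis deals with the lag. Their per-query bound applies only after
a region has been queried many times. The earlier queries need a separate
lemma, which distinguishes rare from frequent regions. That lemma in turn
applies only to long sequences, so short sequences form one more case.

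We let the weights run \emph{ahead} of the counts. Each count is rounded
up, and we rebuild when a count catches up with its weight. The $j$th query
to a region therefore always finds a weight of at least $j$. In return, the
small structure carries $O(n)$ excess weight, and this excess turns out to
add only $O(n)$ to the running time. The distinctions between early and
late queries, rare and frequent regions, and short and long sequences all
disappear. So does the auxiliary structure of~\cite{IM11} that reports the
most popular regions.

The ingredients are familiar. Rounding counts to save updates is the idea
of~\cite{KN09}, and giving counts a head start goes back to Laplace's rule
of succession. Collecting the costs for one item into a factorial is
standard~\cite{GN09,IM11}. Our contribution is the combination that makes
the case analysis unnecessary. The proof of Theorem~\ref{main} relies on no
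outside result.

\section{Notation}

We work in the setting of~\cite{IM11}. A universe is partitioned into a set
$S$ of $n$ \emph{regions}, and a \emph{location query} asks for the region
containing a given point. In a sequence of $m$ queries, $f(s)$ is the
number whose answer is $s$. We write $\log x$ for $\max(1,\log_2 x)$, and
terms with $f(s)=0$ are omitted from all sums.

\begin{definition}
A location query structure is \emph{statically optimal} with construction
cost $C(n)$ if, with no advance information about the queries, it answers
every sequence in total time
\[
O\Bigl(C(n)+\sum_{s\in S} f(s)\log\frac{m}{f(s)}\Bigr).
\]
\end{definition}

\begin{definition}\label{subset}
A \emph{subset-biased} structure with construction cost $C'(n')$ is
initialized with any set $S'\subseteq S$ of $n'$ regions and any positive
weights $w$ on $S'$, of total $W$. A query returns its region if that
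region is in $S'$, and reports failure otherwise. The total time for any
sequence is
\[
O\Bigl(C'(n')+\sum_{s\in S'} f(s)\log\frac{W}{w(s)}
+\sum_{s\notin S'} f(s)\log n\Bigr).
\]
\end{definition}

\begin{theorem}[Iacono and Mulzer]\label{main}
If $S$ admits a structure with $O(\log n)$ query time and construction cost
$O(n)$, as well as a subset-biased structure with construction cost
$O(n'\log n')$, then it admits a statically optimal structure with
construction cost $O(n)$.
\end{theorem}

\section{The transformation}

\subsection{Description of the structure}

Let $k:=\lceil n^{1/3}\rceil$, so that $k\le n\le k^3\le 8n$. Every region
$s$ has a counter $c(s)$, initially $0$, and a weight $w(s)$, initially
$k^2$. We build the $O(\log n)$ time structure $D$ on $S$, and a
subset-biased structure $D'$ on an arbitrary set $S'$ of $k$ regions with
weights $w$. A query is handled as follows.

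\begin{enumerate}
\item Search $D'$, and on failure search $D$. Let $s$ be the answer.
Increment $c(s)$.
\item If now $c(s)=w(s)$, add $k^2$ to $w(s)$, replace $S'$ by the $k$
heaviest regions of $S'\cup\{s\}$, and rebuild $D'$ with the current
weights. Ties are broken arbitrarily.
\end{enumerate}

Thus $D'$ always uses the current weights, and between queries every region
satisfies
\begin{equation}\label{ahead}
c(s)+1\;\le\; w(s)\;\le\; c(s)+k^2 .
\end{equation}
Since Step~2 raises only the weight of $s$, the set $S'$ always consists of
$k$ heaviest regions of all of $S$.

\subsection{Analysis of the structure}

Fix a sequence of $m$ queries and put $M:=m+k^3$. The structure does not
need to know either number.

\begin{lemma}\label{time}
The total running time is
$\displaystyle O\Bigl(n+m+\sum_{s\in S}\sum_{j=1}^{f(s)}\log\frac Mj\Bigr)$.
\end{lemma}

\begin{proof}
Apply Definition~\ref{subset} to each version of $D'$ and the queries it
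receives. This gives a construction cost of $O(k\log k)$ per version, plus
a charge for each query.

Initialization costs $O(n)$. A region triggers one rebuild for every $k^2$
of its own queries, so there are at most $m/k^2$ rebuilds. Each costs
$O(k\log k)$, including a scan of $S'\cup\{s\}$. Hence rebuilding and
counting take $O(m)$ time in all.

Now consider the moment just before the $j$th query to $s$, and let $W$ be
the total weight of $S'$. By~\eqref{ahead},
\[
w(s)\ge j \qquad\text{and}\qquad W\le m+k\cdot k^2=M.
\]
If $s\in S'$, the query is charged $O(\log(W/w(s)))$. If not, it is charged
$O(\log n)$ for $D'$ and $D$ together. But then $S'$ contains $k$ regions
at least as heavy as $s$, so $\log n\le 3\log k\le 3\log(W/w(s))$. Either
way, the charge is $O(\log(M/j))$.
\end{proof}

\subsection{Main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Take a region with $f:=f(s)\ge1$. The exponential series gives
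$x^f/f!\le e^x$ for $x\ge0$, and so
\[
\prod_{j=1}^{f}\frac Mj
=\Bigl(\frac mf\Bigr)^{f}\,\frac{(Mf/m)^f}{f!}
\le\Bigl(\frac mf\Bigr)^{f}e^{Mf/m}.
\]
Take binary logarithms and sum over the regions. The exponents $Mf(s)/m$
add up to $M$, and $\log x\le 1+\log_2x$ for $x\ge1$, so
\[
\sum_{s\in S}\sum_{j=1}^{f(s)}\log\frac Mj
\;\le\; m+M\log_2e+\sum_{s\in S}f(s)\log\frac m{f(s)} .
\]
We have $M\le m+8n$, and the last sum is at least $m$ because $\log x\ge1$.
The time in Lemma~\ref{time} is therefore
$O\bigl(n+\sum_{s}f(s)\log(m/f(s))\bigr)$.
\end{proof}

\section{Point location}

For completeness, we also derive the geometric result of~\cite{IM11}. The
triangulation is given as a doubly-connected edge list. Each edge and each
vertex is assigned to one incident triangle, so that the triangles
partition the plane. We use two classical facts about finding the face,
edge or vertex that contains a query point.
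\begin{enumerate}
\item[(a)] A triangulation of size $n$ can be preprocessed in $O(n)$ time
for $O(\log n)$ time queries~\cite{Kirkpatrick83}.
\item[(b)] Any polygonal subdivision with $h$ edges can be preprocessed in
$O(h\log h)$ time for $O(\log h)$ time queries~\cite{SarnakT86}.
\end{enumerate}

\begin{theorem}[Iacono and Mulzer]
Any $m$ point location queries in a planar triangulation $S$ of size $n$
can be answered online in total time
$O\bigl(n+\sum_{s\in S}f(s)\log(m/f(s))\bigr)$, including preprocessing.
\end{theorem}

\begin{proof}
By Theorem~\ref{main} and (a), it is enough to supply a subset-biased
structure. We use the well-known device of levels of doubly exponential
size (see, e.g., \cite{Iacono01}). Sort the $n'$ given triangles by
decreasing weight. For $i=0,1,\dots$, let level $i$ be the structure (b)
for the subdivision formed by the edges of the first $\min(n',2^{2^i})$
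triangles, and stop once a level holds all of them. The level sizes sum to
$O(n')$, so the construction takes $O(n'\log n')$ time.

A query tries the levels in order until it lands in a triangle of the
current level, spending $O(2^i)$ time on level $i$. A failure thus costs
$O(\log n')=O(\log n)$. The triangle $s$ of rank $r$ is found on a level
with $2^i\le2\log r$, after $O(\log r)$ time in total. Finally,
$r\le W/w(s)$, since each of the first $r$ triangles weighs at least
$w(s)$.
\end{proof}

\end{document}
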